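\documentclass[reqno]{amsart}
\usepackage{amssymb,upgreek}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathbb J}
\newcommand{\No}{\mathbf{No}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ex}{\mathrm e}
\newcommand{\der}{\partial}
\newcommand{\upo}{\upomega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{examples}{Examples}

\begin{document}

\title[The Surreals as an Elementary Extension]{The Surreal Numbers as an Elementary Extension of the Transseries: a Short Proof}
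\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aschenbrenner, van den Dries, and van der Hoeven that the surreal numbers, with the Berarducci-Mantova derivation, elementarily extend the differential field of transseries. The subfields of the surreals needed for this are obtained by a closure argument on sets of monomials.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Berarducci and Mantova~\cite{BM} equipped Conway's ordered field $\No$ of surreal numbers with a ``simplest'' derivation $\der$, and expected the result to be an elementary extension of the differential field $\T$ of transseries. The map in question substitutes $\omega$ for the variable $x$ of $\T$. It is the only embedding $\iota\colon\T\to\No$ of ordered exponential fields that fixes the reals, sends $x$ to $\omega$, and preserves infinite sums. Aschenbrenner, van den Dries, and van der Hoeven~\cite{U} confirmed the expectation:

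\begin{theoremintro}\label{T1}
As a map between ordered differential fields, $\iota\colon\T\to\No$ is an elementary embedding.
\end{theoremintro}

\noindent
Our purpose is a simpler proof. From~\cite{U} we keep the use of two general results of the book~\cite{ADH}, the same two that serve there to determine the theory of $\T$. They leave one problem about $\No$, which is the main task of~\cite{U}: to cover $\No$ by a directed family of Hahn fields that are closed under $\der$ and grounded.

The Hahn fields built in~\cite{U} are initial subfields of $\No$ indexed by $\varepsilon$-numbers. Their construction involves a length bound for Gonshor's function $h$, work of Ehrlich on initial subfields, the identities $\lambda_{y+1}=\exp\lambda_y$ and $\lambda_{-\alpha}=\omega^{\omega^{-\alpha}}$ for log-atomic numbers, and the definition of $\der$ by paths. We know of no other proof; later work such as \cite{AP,DE2} builds on that one.

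We need none of these ingredients for Theorem~\ref{T1}. To any set $S$ of infinite monomials we attach the Hahn field $K_S=\R[[\exp\R[[S]]]]$, and we call $S$ \emph{stable} if $\der S\subseteq K_S$. Every $S$ extends in countably many steps to a stable set, and a union of stable sets is stable. For groundedness $S$ should also have a least element. This is achieved by one more union, with a stable set of iterated logarithms that can be read off from the formula for $\der$. Section~\ref{sec:stable} carries this out, and Section~\ref{sec:elem} deduces Theorem~\ref{T1}.

The fields $K_S$ also give the other two theorems of~\cite{U}:

\begin{theoremintro}\label{T2}
For each uncountable cardinal $\theta$, the set $\No(\theta)$ of surreals of length $<\theta$ underlies an elementary substructure of the ordered differential field $\No$.
\end{theoremintro}

\begin{theoremintro}\label{T3}
If $K$ is an $H$-field whose derivation is small and whose constant field is~$\R$, then there is an ordered differential field embedding $K\to\No$ over $\R$.
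\end{theoremintro}

\noindent
These are derived in Section~\ref{sec:more}, on which Theorem~\ref{T1} does not depend.

No result of~\cite{U} is assumed, but we owe more to that paper than the reduction above. Its fields are of the form $K_S$, in different notation, and Lemma~\ref{lem:field} corresponds to two observations made there. The use of Esterle's lemma for Theorem~\ref{T2} comes from~\cite{U}, and our deduction of Theorem~\ref{T3} is that of \cite{U,DE2}. What is new is to give up initial subfields, and to obtain closure under $\der$ and groundedness from two separate stable sets.

\section{Preliminaries}\label{sec:pre}

\noindent
This section lists the facts from \cite{ADH,BM,G} on which the proof rests.

\subsection*{Notations and terminology}
The letters $i$, $m$, $n$ denote natural numbers, and $\alpha$, $\beta$ denote ordinals. Surreal numbers are sign sequences of ordinal length, as in~\cite{G}. For any sets $A<B$ of surreals there is a surreal $z$ with $A<z<B$, and the simplest such $z$ is an initial segment of all the others. All fields other than $\No$ are sets. Statements about elementary substructures of $\No$ are understood one formula at a time.

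We give $\No$ the valuation $v$ whose valuation ring is the convex hull of $\R$. As usual, $f\preceq g$, $f\prec g$, $f\asymp g$ stand for $vf\ge vg$, $vf>vg$, $vf=vg$. In a differential field we write $f'$ for $\der f$, and $f^\dagger$ for $f'/f$.

\subsection*{Monomials and exponentiation}
Let $\fM$ be the multiplicative group of Conway's monomials. The normal form identifies the surreals with the series $a=\sum_{\fm\in\fM}a_\fm\fm$ whose coefficients are real and whose support $\supp a=\{\fm: a_\fm\ne0\}$ is a reverse well-ordered \emph{set}. Summable families and their sums are defined as for Hahn series. For a set $S\subseteq\fM$ put
$$\R[[S]]\ :=\ \{a\in\No:\ \supp a\subseteq S\}.$$
This real vector space is a set, and it contains the sum of every summable family of its elements. If the set $G$ is a subgroup of $\fM$, then $\R[[G]]$ is a Hahn field. Hence it is spherically complete, and it is real closed if $G$ is divisible.

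Let $\J$ be the class of surreals whose support consists of infinite monomials. Gonshor's map $a\mapsto\exp a=\ex^a$ extends real exponentiation, is an isomorphism of the ordered additive group of $\No$ onto the ordered multiplicative group of positive surreals, and satisfies $\exp\J=\fM$; see \cite[Chapter~10]{G}. Its inverse is $\log$, with $n$th iterate $\log_n$. A surreal $\lambda>\R$ is \emph{log-atomic} if $\log_n\lambda\in\fM$ for all $n$.

\subsection*{The derivation}
By \cite[Section~6]{BM}, $\der$ is a \emph{surreal derivation}, which means:
\begin{enumerate}
\item[(D1)] its constant field is $\R$, and $a'>0$ whenever $a>\R$;
\item[(D2)] $(\ex^a)'=a'\ex^a$ for all $a$;
\item[(D3)] if $(a_j)$ is summable, then so is $(a_j')$, and $\big(\sum_j a_j\big)'=\sum_j a_j'$.
\end{enumerate}
We note a consequence of (D1):
\begin{equation}\label{eq:mon}
f,g>\R,\ \ f\preceq g\quad\Longrightarrow\quad f'\preceq g'.
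\end{equation}
Indeed, $rg-f>\R$ for some real $r$, and then $0<f'<rg'$.

Define $\kappa_{-\alpha}$ recursively as the simplest surreal $z>\R$ such that $z<\log_n\kappa_{-\beta}$ for all $\beta<\alpha$ and all $n$. These numbers, due to Kuhlmann and Matusinski~\cite{KM}, are log-atomic, and $\kappa_0=\omega$. For log-atomic $\lambda$ we have by definition
\begin{equation}\label{eq:BM}
\lambda'\ =\ \exp\Big(\sum_{i\ge1}\log_i\lambda\ -\ \sum_\beta\sum_{i\ge1}\log_i\kappa_{-\beta}\Big),
\end{equation}
where $\beta$ runs over the ordinals with $\kappa_{-\beta}>\log_m\lambda$ for some $m$. For all this see \cite[Introduction and Definition~6.7]{BM}. In particular, $\omega'=1$.

\subsection*{Results from \cite{ADH}}
An ordered differential field $K$ with constant field $C$ is an \emph{$H$-field} if its elements $>C$ have positive derivative and each element of the convex hull of $C$ differs from a constant by an element of the maximal ideal of that convex hull. One takes this convex hull as the valuation ring of $K$. By (D1), every differential subfield of $\No$ containing $\R$ is an $H$-field, with the valuation induced by~$v$.

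An $H$-field $K$ is \emph{grounded} if $\Psi_K:=\{v(f^\dagger): f\in K,\ f>C\}$ has a maximum. It is \emph{Liouville closed} if it is real closed and each of its elements has both the form $g'$ and the form $h^\dagger$ with $g\in K$, $h\in K^\times$. It is \emph{closed} if it is Liouville closed, $\upo$-free, and newtonian. The last two notions enter only through the following results.
\begin{enumerate}
\item[(A1)] Let the $H$-field $L$ be a directed union of spherically complete grounded $H$-subfields $E$, each containing an element $\phi\in\der L$ with $v\phi=\max\Psi_E$. Then $\der L=L$, and $L$ is $\upo$-free and newtonian \cite[15.2.4, 11.7.15, 15.0.1]{ADH}.
\item[(A2)] The theory of closed $H$-fields, in the language of ordered valued differential fields, is model complete, and $\T$ is one of its models \cite[Chapters~15,~16]{ADH}.
\end{enumerate}

\section{Stable Sets of Monomials}\label{sec:stable}

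\noindent
From now on $S$ denotes a set of infinite monomials. Then $\R[[S]]$ is a real subspace of $\J$, so we have a divisible subgroup of $\fM$ and a real closed Hahn field
$$G_S\ :=\ \exp\R[[S]],\qquad K_S\ :=\ \R[[G_S]].$$
For a set $A\subseteq\No$ we define a set of infinite monomials by
$$\sigma(A)\ :=\ \bigcup_{a\in A}\ \bigcup_{\fm\in\supp a}\supp(\log\fm).$$
Thus $A\subseteq K_S$ iff $\sigma(A)\subseteq S$. Call $S$ \emph{stable} if $\der S\subseteq K_S$, that is, $\sigma(\der S)\subseteq S$. Since $\sigma$ commutes with unions, the union of two stable sets is stable.

\begin{lemma}\label{lem:field}
If $S$ is stable, then $K_S$ is a spherically complete $H$-subfield of $\No$. If moreover $S$ has a least element $\fs$, then $K_S$ is grounded, with $\max\Psi_{K_S}=v(\fs')$.
\end{lemma}

\begin{proof}
For $b\in\R[[S]]$ we have $b'=\sum_{\fm\in S}b_\fm\fm'\in K_S$ by (D3), so $(\ex^b)'=b'\ex^b\in K_S$. Hence $\der G_S\subseteq K_S$, and (D3) gives $\der K_S\subseteq K_S$.

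Suppose $\fs=\min S$, and let $f\in K_S$, $f>\R$. The leading monomial of $f$ is $\ex^b$ with $0<b\in\R[[S]]$, so $\log f\asymp b\succeq\fs$. Then $f^\dagger=(\log f)'\succeq\fs'$ by~\eqref{eq:mon}. This bound is attained by $f=\ex^{\fs}\in K_S$.
\end{proof}

\begin{examples}
The set $S=\{\log\omega\}$ is stable, with $K_S=\R[[\omega^\R]]$. So is $S=\{\omega\}$, with $K_S=\R[[\ex^{\R\omega}]]$. The second field does not contain $\omega$, and so is not initial.
\end{examples}

\subsection*{Stable sets of logarithms}
Let $\fL$ be the class of the infinite monomials $\log_n\kappa_{-\alpha}$ with $n\ge1$. For $\fl=\log_n\kappa_{-\alpha}\in\fL$, the elements $\ge\fl$ of $\fL$ form the set
$$\fL(\fl)\ :=\ \{\log_i\kappa_{-\beta}:\ \beta<\alpha,\ i\ge1\}\ \cup\ \{\log_i\kappa_{-\alpha}:\ 1\le i\le n\}.$$

\begin{lemma}\label{lem:log}
Each $\fL(\fl)$ is stable, and for each surreal $z>\R$ there is an $\fl\in\fL$ with $\fl\le z$.
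\end{lemma}

\begin{proof}
Let $\fl=\log_n\kappa_{-\alpha}$, $n\ge1$. If $\beta\le\alpha$, then $\kappa_{-\beta}>\fl$. If $\beta>\alpha$, then $\kappa_{-\beta}<\log_m\fl$ for all $m$. So for $\lambda=\fl$ the ordinals in \eqref{eq:BM} are the $\beta\le\alpha$. The terms $\log_i\kappa_{-\alpha}$ with $i>n$ cancel, leaving
$$\fl'\ =\ \exp\Big(-\sum_{\fk\in\fL(\fl)}\fk\Big)\ \in\ G_{\fL(\fl)}.$$
Applied to any $\fk\in\fL(\fl)$ in place of $\fl$, this gives $\fk'\in G_{\fL(\fk)}\subseteq G_{\fL(\fl)}$. Thus $\fL(\fl)$ is stable.

If $\R<z<\fL$, then each $\kappa_{-\alpha}$ is, by its definition, an initial segment of $z$. This is impossible, because the $\kappa_{-\alpha}$ are distinct and the initial segments of $z$ form a set.
\end{proof}

\subsection*{Closing off}
We can now produce the subfields that we need.

\begin{prop}\label{prop:main}
For every set $A\subseteq\No$ there is a stable set $S$ with a least element such that $A\subseteq K_S$.
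\end{prop}

\begin{proof}
Put $T_0:=\sigma(A)$, $T_{n+1}:=\sigma(\der T_n)$, and $T:=\bigcup_nT_n$. Then $T$ is stable and $A\subseteq K_T$. As $T$ is a set, there is a surreal $z$ with $\R<z<T$. Lemma~\ref{lem:log} gives $\fl\in\fL$ with $\fl\le z$. Then $S:=T\cup\fL(\fl)$ is stable and has least element $\fl$.
\end{proof}

\section{Proving that $\iota$ is Elementary}\label{sec:elem}

\noindent
We first combine the previous section with (A1) and (A2), and then turn to $\T$.

\subsection*{Closed subfields of $\No$}
For the fields $K_S$, (A1) takes the following form.

\begin{lemma}\label{lem:closed}
Let the subfield $L$ of $\No$ be a directed union of fields $K_S$, where each $S$ is stable and has a least element, which lies in $L$. If $\exp L\subseteq L$, then $L$ is a closed $H$-field.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:field} we may apply (A1), taking $\phi=(\min S)'$ for $E=K_S$. So $L$ is $\upo$-free and newtonian, and each $f\in L$ equals $g'$ for some $g\in L$; then also $f=(\ex^g)^\dagger$. Finally, $L$ is real closed because each $K_S$ is.
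\end{proof}

\begin{cor}\label{cor:elem}
Every closed $H$-subfield of $\No$ containing $\R$ is an elementary substructure of $\No$.
\end{cor}

\begin{proof}
Let $A\subseteq\No$ be a set. Proposition~\ref{prop:main} yields stable sets $S_0,S_1,\dots$, each with a least element, such that
$$A\subseteq K_{S_0},\qquad K_{S_n}\cup\exp(K_{S_n})\cup S_n\ \subseteq\ K_{S_{n+1}}.$$
By Lemma~\ref{lem:closed}, $\bigcup_nK_{S_n}$ is a closed $H$-field, and it contains $A$. Hence the closed $H$-subfields of $\No$ containing $\R$ form a directed system with union $\No$. All inclusions in this system are elementary by (A2). Tarski's induction on formulas for elementary chains then shows that each member is elementary in the union.
\end{proof}

\noindent
Like the argument in~\cite{U}, this reproves the surjectivity of $\der$ rather than using it.

\subsection*{Embedding the transseries}
By \cite[Appendix~A]{ADH}, $\T$ is a directed union of Hahn fields $\R[[G_{m,n}]]$, where
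$$G_{0,n}=(\log_nx)^\R,\qquad G_{m+1,n}=\exp(A_{m,n})\,G_{m,n}$$
for certain additive groups $A_{m,n}\subseteq\R[[G_{m,n}]]$. Infinite sums in $\T$ are those formed in one of these Hahn fields. The derivation of $\T$ has constant field $\R$ and satisfies $x'=1$, (D2), and (D3). The map $\iota$ comes from repeating this recursion in $\No$ with $\omega$ for $x$; see also~\cite{BM2}.

\begin{proof}[Proof of Theorem~\ref{T1}]
The $f\in\T$ with $\iota(f')=\iota(f)'$ form a subfield $F$ of $\T$ containing $\R$ and $x$. Both derivations satisfy (D2) and (D3), and $\iota$ preserves $\exp$ and infinite sums. Therefore $F$ is closed under $\exp$, under $\log$ of positive elements, and under infinite sums. Induction on $m$ now gives $\R[[G_{m,n}]]\subseteq F$, so $F=\T$. Thus $\iota$ is an isomorphism of ordered differential fields from $\T$ onto an $H$-subfield of $\No$ containing $\R$. This subfield is closed by (A2), hence elementary in $\No$ by Corollary~\ref{cor:elem}.
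\end{proof}

\section{Bounded Length and Universality}\label{sec:more}

\noindent
Here we derive Theorems~\ref{T2} and~\ref{T3}, each of which requires some further known facts.

\subsection*{Surreals of bounded length}
Let $\theta$ be a regular uncountable cardinal. Call a set \emph{$\theta$-small} if it is a subset of $\No(\theta)$ of cardinality $<\theta$. We use the following.
\begin{enumerate}
\item[(L1)] $\No(\theta)$ is a subfield of $\No$ containing $\R$, closed under $\exp$ and under $\log$ of positive elements~\cite{DE}.
\item[(L2)] $a\in\No(\theta)$ iff $\supp a$ is $\theta$-small; see \cite[Chapter~5]{G}, \cite[Section~4]{DE}.
\item[(L3)] If $A<B$ are $\theta$-small, then $A<z<B$ for some $z\in\No(\theta)$ \cite[Theorem~2.3]{G}.
\item[(L4)] If $\card S<\theta$, then all reverse well-ordered subsets of $\R[[S]]$ have cardinality $<\theta$ \cite[Lemme~2.2]{E}.
\end{enumerate}
By (L2), $\No(\theta)$ is closed under sums of summable families of size $<\theta$. If $A$ is $\theta$-small, then so is $\sigma(A)$, by (L1) and (L2). If $S$ is $\theta$-small, then $G_S\subseteq\No(\theta)$ by the same facts, and so $K_S\subseteq\No(\theta)$ by (L4) and (L2).

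We also need, for the first time, the full definition of $\der$ from \cite[Section~6]{BM}:
\begin{equation}\label{eq:path}
a'\ =\ \sum t_0\cdots t_{n-1}\,t_n'.
\end{equation}
The sum is over the finite sequences $(t_0,\dots,t_n)$ in which $t_0$ is a term of $a$, each $t_{i+1}$ is a term of the logarithm of the monomial of $t_i$, and $t_n$ is the only log-atomic entry.

\begin{proof}[Proof of Theorem~\ref{T2}]
For singular $\theta$, $\No(\theta)$ is the increasing union of the $\No(\mu)$ with $\mu<\theta$ regular and uncountable. So we may assume that $\theta$ is regular.

Let $z\in\No(\theta)$, $z>\R$. Take $\fl=\log_n\kappa_{-\alpha}\le z$ as in Lemma~\ref{lem:log}, with $\alpha$ minimal. Then the $\kappa_{-\beta}$ with $\beta\le\alpha$ are initial segments of $z$. Their iterated logarithms therefore form a $\theta$-small set; in particular, $\fL(\fl)$ is $\theta$-small.

If this $z$ is log-atomic, then only ordinals $\beta\le\alpha$ occur in \eqref{eq:BM} for $\lambda=z$, so $z'\in\No(\theta)$. For any $a\in\No(\theta)$ there are fewer than $\theta$ sequences in \eqref{eq:path}, all with entries in $\No(\theta)$, by (L1) and (L2). Hence $\No(\theta)$ is closed under $\der$.

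Now follow the proof of Proposition~\ref{prop:main} for a $\theta$-small set $A$. The set $T$ is $\theta$-small, and (L3) provides $z\in\No(\theta)$ with $\N<z<T$. With $\fl$ as above, $S=T\cup\fL(\fl)$ is $\theta$-small. So $\No(\theta)$ is the union of the $K_S$ for the $\theta$-small stable sets $S$ with a least element. This union is directed, as the union of two such sets is another one. Lemma~\ref{lem:closed} and Corollary~\ref{cor:elem} finish the proof.
\end{proof}

\subsection*{Embedding other $H$-fields}
The derivation of an $H$-field is \emph{small} if $f\prec1$ implies $f'\prec1$. This holds in $\No$: for $f\prec1$, apply (D1) to $r\omega\pm f$ with real $r>0$. Let $\mathcal C$ be the class of closed $H$-fields with small derivation and constant field $\R$. We use three general facts.
\begin{enumerate}
\item[(A3)] Each $H$-field with small derivation and constant field $\R$ has an extension in $\mathcal C$ \cite[Section~16.3, 16.4.1, 14.5.10]{ADH}.
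\item[(A4)] Some $\upo$-free $H$-field with constant field $\R$ embeds over $\R$ into all members of $\mathcal C$; see \cite[11.7.17]{ADH} and \cite[Lemma~4]{DE2}.
\item[(A5)] Let $K,L\in\mathcal C$, where $L$ and its value group are $\card(K)^+$-saturated as ordered sets. Then any embedding into $L$ of an $\upo$-free $H$-subfield $E\supseteq\R$ of $K$ extends to $K$ \cite[16.2.3]{ADH}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T3}]
By (A3) we may assume $K\in\mathcal C$. Put $\theta:=\card(K)^+$ and $L:=\No(\theta)$, so $L\in\mathcal C$ by the previous proof. By (L3), the ordered set $L$ is $\theta$-saturated. So is its value group: given $\theta$-small sets $P\prec Q$ of positive elements, (L3) yields $z>0$ with $nP<z<Q/n$ for all $n\ge1$, and then $P\prec z\prec Q$. Now (A4) gives an $\upo$-free $H$-subfield $E\supseteq\R$ of $K$ and an embedding $E\to L$ over $\R$, which extends to $K$ by (A5).
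\end{proof}

\subsection*{Final remarks}
Sections~\ref{sec:stable} and~\ref{sec:elem} use nothing about $\der$ beyond (D1)--(D3) and its values at $\omega$ and on $\fL$. By (D2), these values are determined by those at the $\kappa_{-\alpha}$. So Theorem~\ref{T1} holds, with the same proof, for every surreal derivation that agrees with $\der$ at all $\kappa_{-\alpha}$. Such a derivation is not required to be defined by paths, or to send log-atomic numbers to real multiples of monomials. In particular, the theorem holds for every surreal derivation extending the derivation of the field of logarithmic hyperseries, embedded into $\No$ as in~\cite{DHK}.

\end{document}
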